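\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\hZ}{\widehat{\mathbb{Z}}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\hGa}{\widehat{\Gamma}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}
\title[Internal profinite rigidity and conjugacy separability]{Internally profinitely rigid groups need not be conjugacy separable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a finitely presented residually finite group with unsolvable conjugacy problem in which every element is determined, up to an automorphism, by its images in finite quotients. Thus internal profinite rigidity does not imply conjugacy separability, which settles a question raised by Xiaoyu Xu. We also show that conjugacy separability can fail even when all finite tuples of elements are determined in this way.
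\end{abstract}
\maketitle

\section{Introduction}

Two elements $x,y$ of a finitely generated group $G$ are called \emph{profinitely equivalent} if, for each finite group $Q$, they have the same set of images under the epimorphisms $G\to Q$. This happens precisely when some automorphism of the profinite completion $\hG$ takes $x$ to $y$ (see \cite[Thm.~2.2]{HMP} and \cite[Prop.~2.12]{Xu-curves}). Following Xu \cite{Xu-curves}, we say that $G$ has \emph{internal profinite rigidity} if profinitely equivalent elements always lie in the same orbit of $\Aut(G)$. The corresponding property for inner automorphisms is classical: $G$ is \emph{conjugacy separable} if any two of its elements that are conjugate in $\hG$ are already conjugate in $G$. A finitely presented conjugacy separable group has solvable conjugacy problem \cite{Most}, and internal profinite rigidity yields, in the same way, an algorithm recognising automorphism orbits.

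For free groups internal profinite rigidity is equivalent to the well-known conjecture that a word is determined, up to an automorphism, by the measures it induces on finite groups; see \cite{PP,HMP}. Recently Xu established the property for the fundamental groups of closed orientable surfaces \cite{Xu-curves}, using his description of the automorphisms of profinite completions of hyperbolic $3$-manifold groups \cite{Xu-lattices}. He also observed that it fails for $\SL_n(\Z)$, $n\ge 3$, on account of the matrices with which Stebe \cite{Stebe} had disproved conjugacy separability of these groups. This led him to raise the issue of whether internal profinite rigidity forces conjugacy separability (see the discussion preceding \cite[Question~1.8]{Xu-curves}).

The opposite implication is easily seen to be false. The Heisenberg group $\langle a,b\rangle$, with centre generated by $z=[a,b]$, is conjugacy separable \cite{Black}. Its elements $a^5z$ and $a^5z^2$ lie in different automorphism orbits, because $2\not\equiv\pm1 \pmod 5$. However, if $\lambda\in\hZ^\times$ is congruent to $2$ modulo $5$, then the automorphism $a\mapsto a$, $b\mapsto b^\lambda$ of the completion takes the first element to a conjugate of the second. In this note we show that the implication considered by Xu fails as well, and in a strong sense.

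\begin{thm}\label{thm:main}
There is a closed aspherical manifold whose fundamental group is residually finite, has internal profinite rigidity and has unsolvable conjugacy problem. In particular, this group is not conjugacy separable.
\end{thm}

This separates the two decision problems mentioned above.

\begin{cor}\label{cor:alg}
There is a finitely presented group in which one can decide whether two given elements lie in the same automorphism orbit, but cannot decide whether they are conjugate.
\end{cor}

One could try to recover conjugacy separability by requiring rigidity of all finite tuples of elements. Our second result shows that this does not help.

\begin{thm}\label{thm:tuples}
There is a closed aspherical $5$-manifold whose fundamental group $G$ is residually finite, is not conjugacy separable, and has the following property. If $x_1,\dots,x_k\in G$ and $\alpha\in\Aut(\hG)$ maps each $x_i$ into $G$, then some automorphism of $G$ agrees with $\alpha$ on $x_1,\dots,x_k$.
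\end{thm}

Both groups are extensions of a hyperbolic $3$-manifold group $\Gamma$ with free abelian kernel. The theorem of Xu from the preprint \cite{Xu-lattices} controls their profinite automorphisms modulo inner ones, and the inner ones are controlled by Minasyan's description \cite{M-RAAG} of centralizers in completions of hereditarily conjugacy separable groups. The idea of making the conjugacy problem unsolvable by letting a Mihailova subgroup act on a free abelian group is due to Bogopolski, Martino and Ventura \cite{BMV}. The new point in Theorem~\ref{thm:main} is to realise this action inside a division algebra. The automorphism orbits are then described by right ideals of finite index, and these are visible in finite quotients.

\section{Background on hyperbolic $3$-manifold groups}\label{sec:backgr}

A residually finite group will be identified with its image in its profinite completion, and $\overline{S}$ will stand for the closure of a subset $S$ in this completion. Automorphisms of profinite groups are assumed to be continuous.

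Throughout the paper $\Gamma$ denotes the fundamental group of a closed orientable hyperbolic $3$-manifold. It is torsion-free and word hyperbolic, so the centralizer of each non-trivial element is infinite cyclic. By Agol's work \cite{Agol}, $\Gamma$ is virtually compact special, its quasiconvex subgroups are separable, and it is virtually surface-by-cyclic. Moreover, for every $d$ some finite index subgroup of $\Gamma$ maps onto the free group of rank $d$. Consequently every finitely generated group is a quotient of a suitable $\Gamma$.

All finite index subgroups of $\Gamma$ are conjugacy separable \cite{HWZ}; that is, $\Gamma$ is \emph{hereditarily conjugacy separable}. By \cite[Cor.~12.3]{M-RAAG} this implies that
\begin{equation}\label{eq:cent}
C_{\hGa}(\gamma)=\overline{C_\Gamma(\gamma)} \quad\mbox{for all }\gamma\in\Gamma.
\end{equation}
We will also use the fact that the product of any two cyclic subgroups of $\Gamma$ is closed in the profinite topology of $\Gamma$ (see \cite{HWZ}, or combine \cite{Agol} with \cite{M-GFERF}).

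\begin{lemma}\label{lem:conj}
Let $C$ be the common centralizer in $\Gamma$ of elements $\gamma_1,\dots,\gamma_k\in\Gamma$. Then either all $\gamma_i$ are trivial, or $C$ is an infinite cyclic group containing all $\gamma_i$, or $C=\{1\}$. If $h\in\hGa$ and $h\gamma_ih^{-1}\in\Gamma$ for every $i$, then $h\in\Gamma\,\overline{C}$.
\end{lemma}

\begin{proof}
We may suppose that $\gamma_1\ne1$. Put $Z=C_\Gamma(\gamma_1)$. Conjugacy separability of $\Gamma$ and \eqref{eq:cent} give $h\in\Gamma\,\overline Z$. If every $\gamma_i$ lies in $Z$, then $C=Z$ and we are done.

Otherwise, say, $\gamma_2\notin Z$. Then $Y=C_\Gamma(\gamma_2)$ meets $Z$ trivially, as a non-trivial element of $Y\cap Z$ would have a non-abelian centralizer. In particular, $C=\{1\}$.

Let us check that $\overline Y\cap\overline Z=\{1\}$. Take an element $b$ of this intersection and a finite index subgroup $Z_0\leqslant Z$, and choose $z_0\in Z\cap\overline{Z_0}\,b$. Then $z_0\in\overline{Z_0}\,\overline Y\cap\Gamma=Z_0Y$, whence $z_0\in Z_0$ and $b\in\overline{Z_0}$. As $Z_0$ was arbitrary, $b$ lies in every open subgroup of $\overline Z$, so $b=1$.

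After multiplying $h$ on the left by an element of $\Gamma$, we can assume that $h\in\overline Z$. The first paragraph, applied to $\gamma_2$, shows that $h\in a\overline Y$ for some $a\in\Gamma$. Thus $a\in\overline Z\,\overline Y\cap\Gamma=ZY$, say $a\in zY$ with $z\in Z$. It follows that $z^{-1}h\in\overline Y\cap\overline Z$, and so $h=z\in\Gamma$.
\end{proof}

\begin{lemma}\label{lem:normal}
Every closed, topologically finitely generated, abelian normal subgroup $A$ of $\hGa$ is trivial.
\end{lemma}

\begin{proof}
Wilton and Zalesskii \cite{WZ} proved that in the profinite completion of a torsion-free hyperbolic virtually special group all finitely generated pro-$p$ subgroups are free pro-$p$. Hence each Sylow subgroup of $A$ is a procyclic normal subgroup of $\hGa$. They also proved that the profinite completion of the fundamental group of a closed orientable aspherical $3$-manifold has a non-trivial procyclic normal subgroup only if the manifold is Seifert fibred. Therefore $A=\{1\}$.
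\end{proof}

Finally, we need the following result of Xu \cite{Xu-lattices} (see also \cite[Thm.~1.9]{Xu-curves}).

\begin{thm}\label{thm:Xu}
The natural map $\Out(\Gamma)\to\Out(\hGa)$ is an isomorphism.
\end{thm}

\section{Auxiliary lemmas}

If $M$ is a finitely generated abelian group then $\hM=M\otimes\hZ$. The closure of a subgroup $L\leqslant M$ is $\widehat L=L\otimes\hZ$, and $\widehat L\cap M=L$. Suppose that $M$ is a $\Gamma$-module, and let $Z^1(\Gamma,M)$ be the group of cocycles, i.e., of maps $c\colon\Gamma\to M$ satisfying $c(\gamma\delta)=c(\gamma)+\gamma c(\delta)$. Since $\Gamma$ has a finite classifying space and $\hZ$ is flat over $\Z$, we have
\begin{equation}\label{eq:flat}
Z^1(\Gamma,\hM)=Z^1(\Gamma,M)\otimes\hZ \quad\mbox{and}\quad H^2(\Gamma,\hM)=H^2(\Gamma,M)\otimes\hZ.
\end{equation}

\begin{lemma}\label{lem:ext}
Let $1\to M\to G\to\Gamma\to1$ be an exact sequence, where $M\cong\Z^d$.
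\begin{itemize}
\item[(a)] $G$ is the fundamental group of a closed aspherical manifold of dimension $d+3$.
\item[(b)] The sequence $1\to\hM\to\hG\to\hGa\to1$ is exact and $G$ is residually finite.
\item[(c)] Every automorphism of $\hG$ preserves $\hM$. After composition with an inner automorphism, it induces on $\hGa$ the completion $\widehat\varphi$ of some $\varphi\in\Aut(\Gamma)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a) take the $d$-torus bundle over the hyperbolic manifold whose monodromy is the action of $\Gamma$ on $M$ and whose twisted Euler class is the class of the extension (see \cite{LR}).

The group $\Gamma$ is good in the sense of Serre, because it is virtually surface-by-cyclic. This implies the exactness in (b) by \cite[I.2.6, Exercise~2]{Serre}, and residual finiteness of $G$ follows from that of $M$ and $\Gamma$.

If $\alpha\in\Aut(\hG)$, then the images of $\alpha(\hM)$ and $\alpha^{-1}(\hM)$ in $\hGa$ are trivial by Lemma~\ref{lem:normal}. So $\alpha(\hM)=\hM$, and the rest of (c) follows from Theorem~\ref{thm:Xu}.
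\end{proof}

The next two lemmas concern associative rings with identity. For a row $u=(u_1,\dots,u_n)\in R^n$ we write $I(u)$ for the right ideal $u_1R+\dots+u_nR$. If $J$ is a right ideal, then $J^{\oplus n}$ denotes the set of rows with entries in $J$.

\begin{lemma}\label{lem:rows}
Let $R$ be a ring with additive group $\Z^r$, let $J$ be a right ideal of $R$ and let $n=2r$. If $u,v\in R^n$ satisfy $I(u)+J=I(v)+J$, then $v\in uX+J^{\oplus n}$ for some $X\in\GL_n(R)$.
\end{lemma}

\begin{proof}
The group $\GL_n(R)$ acts on $R^n/J^{\oplus n}$ on the right, and we must show that the images of $u$ and $v$ are in one orbit. An element of $R^n$ can be viewed as an $r\times n$ integer matrix. So, after applying elements of $\GL_n(\Z)$, we can assume that $u=(u',0)$ and $v=(v',0)$, where $u',v'\in R^r$. By hypothesis, there are $r\times r$ matrices $A,B$ over $R$ with $v'\equiv u'A$ and $u'\equiv v'B$ modulo $J^{\oplus r}$. Modulo $J^{\oplus n}$, two block elementary matrices and a permutation matrix now give
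\[(u',0)\mapsto(u',u'A)\equiv(u',v')\mapsto(u'-v'B,v')\equiv(0,v')\mapsto(v',0).\qedhere\]
\end{proof}

\begin{lemma}\label{lem:ring}
There exist a ring $R$, whose additive group is free abelian of finite rank, and a finitely generated subgroup $H\leqslant R^\times$ such that
\begin{itemize}
\item[(i)] $H$ generates the additive group of $R$;
\item[(ii)] every non-zero right ideal has finite index in $R$;
\item[(iii)] no algorithm decides whether an element of $R$, given by its coordinates in a $\Z$-basis, belongs to $H$.
\end{itemize}
\end{lemma}

\begin{proof}
For $i=2,3$ choose a central division algebra $D_i$ of degree $i$ over $\Q$ which splits over $\mathbb R$, and an order $O_i\subset D_i$. The degrees are coprime, so $D_2\otimes_\Q D_3$ is again a division algebra (see \cite[14.4]{Pierce}). Hence the ring $O=O_2\otimes_\Z O_3$ has no zero divisors.

The elements of reduced norm $1$ in $O_i$ form a lattice in $\SL_i(\mathbb R)$ \cite{BHC}. By the Tits alternative there are free subgroups $F\leqslant O_2^\times$ and $F'\leqslant O_3^\times$ of rank two. The homomorphism $F\times F'\to O^\times$, $(a,b)\mapsto a\otimes b$, is injective, because $a\otimes b=1$ forces $a$ and $b$ to be central. By Mihailova's theorem \cite{Mih}, $F\times F'$ contains a finitely generated subgroup $H$ with unsolvable membership problem. Let $R$ be the additive span of $H$ in $O$. This is a subring satisfying (i).

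If $a\in R\setminus\{0\}$, then left multiplication by $a$ is an injective endomorphism of the additive group of $R$. So $aR$ has finite index, which proves (ii).

Finally, given a word in the generators of $F\times F'$, one can compute its value in $O$, decide by linear algebra over $\Z$ whether this value lies in $R$, and, if it does, find its coordinates in a basis of $R$. An algorithm as in (iii) would therefore solve the membership problem for $H$ in $F\times F'$.
\end{proof}

\section{Proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $R$ and $H$ from Lemma~\ref{lem:ring}, let $r$ be the additive rank of $R$ and put $n=2r$. As explained in Section~\ref{sec:backgr}, we can choose $\Gamma$ admitting an epimorphism $\rho\colon\Gamma\to H$. Let $\Gamma$ act on the group of rows $M=R^n$ by left multiplication via $\rho$, and set $G=M\rtimes\Gamma$. Thus
\[(u,\gamma)(v,\delta)=(u+\rho(\gamma)v,\gamma\delta).\]
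By Lemma~\ref{lem:ext}, $G$ is residually finite and is the fundamental group of a closed aspherical manifold; in particular, it is finitely presented. Moreover, $\hG=\hM\rtimes\hGa$, where $\hM=\hR^n$ and $\hGa$ acts through the continuous extension $\rho\colon\hGa\to\hR^\times$.

For $a\in R$, the elements $(1,0,\dots,0)$ and $(a,0,\dots,0)$ of $M$ are conjugate in $G$ if and only if $a\in H$. So the conjugacy problem in $G$ is unsolvable by Lemma~\ref{lem:ring}(iii), and $G$ is not conjugacy separable by \cite{Most}. It remains to establish internal profinite rigidity.

\medskip
\textbf{Claim I:} every $\alpha\in\Aut(\hG)$ can be written as $\iota\circ\sigma\circ\widehat\beta$, where $\iota$ is inner, $\beta\in\Aut(G)$, and there are $X\in\GL_n(\hR)$ and $c\in Z^1(\Gamma,\hM)$ such that
\begin{equation}\label{eq:sigma}
\sigma(u,\gamma)=(uX+c(\gamma),\gamma)\quad\mbox{for all }(u,\gamma)\in G.
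\end{equation}

By Lemma~\ref{lem:ext}(c) we can assume that $\alpha$ induces $\widehat\varphi$ on $\hGa$, where $\varphi\in\Aut(\Gamma)$. Extend $\rho$ and $\varphi$ linearly to the group ring $\Z\Gamma$. The restriction $T$ of $\alpha$ to $\hM$ is bijective and satisfies
\[T(\rho(\xi)u)=\rho(\varphi(\xi))\,T(u)\quad\mbox{for all }\xi\in\Z\Gamma,\ u\in\hM.\]
Since $R$ acts faithfully on $\hM$, we see that $\rho(\xi)=0$ if and only if $\rho(\varphi(\xi))=0$. The map $\rho\colon\Z\Gamma\to R$ is onto by Lemma~\ref{lem:ring}(i), so $\varphi$ descends to a ring automorphism $\varphi_R$ of $R$. Applying $\varphi_R$ to rows entrywise, we obtain an automorphism $\beta(u,\gamma)=(\varphi_R(u),\varphi(\gamma))$ of $G$.

Now $\sigma=\alpha\circ\widehat\beta^{-1}$ induces the identity on $\hGa$. Its restriction to $\hM$ is continuous and commutes with left multiplication by $H$. It is therefore an automorphism of the left $\hR$-module $\hR^n$, i.e., right multiplication by some $X\in\GL_n(\hR)$. The map $c$ defined by $\sigma(0,\gamma)=(c(\gamma),\gamma)$ is a cocycle, and Claim~I follows.

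\medskip
Suppose that $x,y\in G$ and $\alpha(x)=y$ for some $\alpha\in\Aut(\hG)$. We are free to move $x$ and $y$ within their $\Aut(G)$-orbits. Replacing $x$ by $\beta(x)$, we get $y=g\sigma(x)g^{-1}$, where $g\in\hG$ and $\sigma$ is as in \eqref{eq:sigma}.

Write $x=(u,\gamma)$ and $C=C_\Gamma(\gamma)$. By Lemma~\ref{lem:conj} the image of $g$ in $\hGa$ lies in $\Gamma\,\overline C$. So, after conjugating $y$ in $G$, we can assume that $g=(0,h)(m,1)$ with $h\in\overline C$ and $m\in\hM$. Conjugation by $(m,1)$ only adds a coboundary to $c$, hence we can also assume that $m=0$. Thus $y=(v,\gamma)$, where
\begin{equation}\label{eq:uv}
\rho(h)^{-1}v=uX+c(\gamma).
\end{equation}

Let $J=\{d(\gamma)\mid d\in Z^1(\Gamma,R)\}$. This is a right ideal of $R$, because $Z^1(\Gamma,R)$ is closed under right multiplication by $R$. As $M$ is a direct sum of $n$ copies of the $\Gamma$-module $R$, we have
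\begin{equation}\label{eq:J}
\{d(\gamma)\mid d\in Z^1(\Gamma,M)\}=J^{\oplus n}.
\end{equation}
Together with \eqref{eq:flat} this shows that all entries of $c(\gamma)$ lie in $\widehat J$.

\medskip
\textbf{Claim II:} there is $h_0\in C$ such that the row $v_0=\rho(h_0)^{-1}v$ satisfies $I(v_0)+J=I(u)+J$.

We first choose $h_0\in C$ so that
\begin{equation}\label{eq:h0}
\rho(h_0)^{-1}\,\widehat{I(v)}=\rho(h)^{-1}\,\widehat{I(v)}.
\end{equation}
If $v=0$, take $h_0=1$. If $v\neq0$, then $NR\subseteq I(v)$ for some integer $N\ge1$, by Lemma~\ref{lem:ring}(ii). Since $h\in\overline C$, there is $h_0\in C$ with $\rho(h_0)\equiv\rho(h)$ modulo $N\hR$. Both sides of \eqref{eq:h0} then contain $N\hR$ and have the same image in $\hR/N\hR$, so they coincide.

The left-hand side of \eqref{eq:h0} is $\widehat{I(v_0)}$. By \eqref{eq:uv}, the right-hand side is the right ideal of $\hR$ generated by the entries of $uX+c(\gamma)$. Since $X$ is invertible and the entries of $c(\gamma)$ lie in $\widehat J$, we obtain
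\[\widehat{I(v_0)}+\widehat J=\widehat{I(u)}+\widehat J.\]
Intersecting both sides with $R$ proves Claim~II.

\medskip
By Lemma~\ref{lem:rows} and \eqref{eq:J}, there exist $X_0\in\GL_n(R)$ and $d\in Z^1(\Gamma,M)$ such that $v_0=uX_0+d(\gamma)$. The map $(w,\delta)\mapsto(wX_0+d(\delta),\delta)$ is an automorphism of $G$, and it sends $x$ to
\[(v_0,\gamma)=(0,h_0)^{-1}\,y\,(0,h_0).\]
Hence $x$ and $y$ lie in the same $\Aut(G)$-orbit, and the theorem is proved.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:alg}]
Let $G$ be the group from Theorem~\ref{thm:main}; its conjugacy problem is unsolvable. For the orbit problem we use the standard procedure (cf.\ \cite[Sec.~1]{Xu-curves}). Since $G$ is finitely presented and residually finite, its word problem is solvable and its automorphisms can be enumerated. Given $x,y\in G$, search simultaneously for an automorphism taking $x$ to $y$, and for a finite group $Q$ such that $x$ and $y$ have different sets of images under the epimorphisms $G\to Q$. By internal profinite rigidity exactly one of the two searches terminates.
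\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tuples}]
Let $\Lambda$ be the fundamental group of a closed orientable hyperbolic $3$-manifold which maps onto the free group $F$ of rank two. Composing with an epimorphism $F\to\SL_2(\Z)$, we get an epimorphism $\rho\colon\Lambda\to\SL_2(\Z)$. It makes the groups of columns $M=\Z^2$ and $V=\Q^2$ into $\Lambda$-modules.

We have $\dim H^1(F,V)\ge4-2>0$, and inflation is injective in degree one, so $H^1(\Lambda,V)\ne0$. The module $V$ is self-dual, hence $H^2(\Lambda,V)\neq0$ by Poincar\'e duality. Therefore there is an extension $1\to M\to E\to\Lambda\to1$ whose class has infinite order in $H^2(\Lambda,M)$.

The alternating group $A_9$ is generated by an element of order $2$ and an element of order $3$ \cite{Miller}, so $\SL_2(\Z)$ has a normal subgroup $H$ with quotient $A_9$. Put $\Gamma=\rho^{-1}(H)$ and let $G\lhd E$ be the preimage of $\Gamma$. The class $e\in H^2(\Gamma,M)$ of the extension $G$ still has infinite order, as one sees by applying the transfer. By Lemma~\ref{lem:ext}, $G$ is residually finite and is the fundamental group of a closed aspherical $5$-manifold.

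\medskip
\textbf{Claim I:} $G$ is not conjugacy separable.

Every non-abelian composition factor of $\SL_2(\Z/N\Z)$ has the form $\mathrm{PSL}_2(p)$ for a prime $p\ge5$. None of these is $A_9$, because their Sylow $3$-subgroups are cyclic. Since $A_9$ is simple, it follows that $H$ maps onto $\SL_2(\Z/N\Z)$ for every $N$.

Let $w\in M$ be a primitive vector. Its stabilizer $U$ in $\SL_2(\Z)$ is cyclic, so there is $A\in\SL_2(\Z)\setminus HU$. Then $Aw\notin Hw$, which means that $w$ and $Aw$ are not conjugate in $G$. They are conjugate in $G/NM$ for every $N\ge1$, and hence in every finite quotient of $G$.

\medskip
\textbf{Claim II:} every $\alpha\in\Aut(\hG)$ can be written as $\iota\circ\sigma\circ\widehat\beta$, where $\iota$ is inner, $\beta\in\Aut(G)$, and $\sigma$ induces the identity on both $\hM$ and $\hGa$.

By Lemma~\ref{lem:ext}(c) we can assume that $\alpha$ induces $\widehat\varphi$ on $\hGa$, with $\varphi\in\Aut(\Gamma)$, and acts on $\hM$ by a matrix $T\in\GL_2(\hZ)$. The conditions $T\rho(\gamma)=\rho(\varphi(\gamma))T$, where $\gamma$ runs over a finite generating set of $\Gamma$, are homogeneous linear equations in $T$ with integer coefficients. The representations $\rho$ and $\rho\circ\varphi$ of $\Gamma$ are absolutely irreducible, so by Schur's lemma the integer solutions form a cyclic group $\Z T_0$. By flatness, $T=\lambda T_0$ for some $\lambda\in\hZ$. Taking determinants gives $\lambda\in\hZ^\times$ and $T_0\in\GL_2(\Z)$.

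A compatible pair, consisting of an automorphism of a group and an automorphism of a module, acts on the second cohomology. It is induced by an automorphism of a given extension if and only if it fixes the class of that extension (see \cite[IV.3]{Brown}). Let $\theta$ be the automorphism of $H^2(\Gamma,M)$ defined by $(\varphi,T_0)$. The preimage of $\Gamma$ in $\hG$ is an extension with kernel $\hM$ and class $e\otimes1$, and it is preserved by $\alpha$. In view of \eqref{eq:flat}, this yields
\[\theta(e)\otimes\lambda=e\otimes1\quad\mbox{in }H^2(\Gamma,M)\otimes\hZ.\]
Choose a homomorphism $f\colon H^2(\Gamma,M)\to\Z$ with $f(e)\ne0$. Then $\lambda f(\theta(e))=f(e)$. Since $\hZ/\Z$ is torsion-free, $\lambda$ is an integer, and so $\lambda=\pm1$. Changing the sign of $T_0$ if necessary, we get $T=T_0$ and $\theta(e)=e$. Thus the pair $(\varphi,T)$ is induced by some $\beta\in\Aut(G)$, which proves Claim~II.

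\medskip
Write $\bar g$ for the image of $g\in\hG$ in $\hGa$. An automorphism $\sigma$ as in Claim~II is given on $G$ by $\sigma(x)=c(\bar x)x$ for some $c\in Z^1(\Gamma,\hM)$. Similarly, each $d\in Z^1(\Gamma,M)$ defines an automorphism $\sigma_d(x)=d(\bar x)x$ of $G$.

Now suppose that $x_i$ and $y_i=\alpha(x_i)$ belong to $G$ for $i=1,\dots,k$. We must show that these two tuples lie in the same $\Aut(G)$-orbit. After replacing each $x_i$ by $\beta(x_i)$ and setting $\gamma_i=\bar x_i$, we have
\begin{equation}\label{eq:tuples}
y_i=g\,c(\gamma_i)\,x_i\,g^{-1},\quad i=1,\dots,k,
\end{equation}
for some $g\in\hG$ and $c\in Z^1(\Gamma,\hM)$. Let $C$ be the common centralizer of $\gamma_1,\dots,\gamma_k$ in $\Gamma$. By Lemma~\ref{lem:conj}, after conjugating all $y_i$ by one element of $G$, we can assume that $\bar g\in\overline C$; in particular, $\bar y_i=\gamma_i$. Put
\[L=\{(d(\gamma_1),\dots,d(\gamma_k))\mid d\in Z^1(\Gamma,M)\}\leqslant M^k,\]
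and note that $(c(\gamma_1),\dots,c(\gamma_k))\in\widehat L$ by \eqref{eq:flat}. We go through the three possibilities listed in Lemma~\ref{lem:conj}.

\medskip
\noindent\emph{Case 1:} all $\gamma_i$ are trivial. Then $x_i,y_i\in M$ and $y_i=Ax_i$ for a single matrix $A\in\SL_2(\hZ)$. Let $M_0$ be the intersection of $M$ with the rational span of $x_1,\dots,x_k$. As $\hZ/\Z$ is torsion-free, $AM_0\subseteq M$.

There is $A_0\in\SL_2(\Z)$ agreeing with $A$ on $M_0$. This is clear if $M_0=0$ or $M_0=M$. Otherwise $M_0$ is generated by a primitive vector $w$. The vector $Aw\in M$ is then also primitive, and $\SL_2(\Z)$ is transitive on such vectors. Since $G$ is normal in $E$, conjugation by an element of $E$ that acts on $M$ as $A_0$ restricts to the required automorphism of $G$.

\medskip
\noindent\emph{Case 2:} $C=\{1\}$. Then $g\in\hM$, and after adding a coboundary to $c$ we can assume that $g=1$. By \eqref{eq:tuples}, the tuple $(y_1x_1^{-1},\dots,y_kx_k^{-1})$ lies in $\widehat L\cap M^k=L$. Hence there is $d\in Z^1(\Gamma,M)$ with $y_i=\sigma_d(x_i)$ for all $i$.

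\medskip
\noindent\emph{Case 3:} $C=\langle z\rangle$ is infinite cyclic and contains all $\gamma_i$. Choose $t\in G$ with $\bar t=z$. Then $g\in t^\mu\hM$ for some $\mu\in\hZ$, and, as in Case~2, we can assume that $g=t^\mu$. Write $x_i=u_it^{l_i}$ and $y_i=v_it^{l_i}$, where $u_i,v_i\in M$ and $l_i\in\Z$. Equation \eqref{eq:tuples} becomes
\[v_i=\rho(z)^\mu\,(u_i+c(\gamma_i)),\quad i=1,\dots,k.\]
For $s\in C$ and $d\in Z^1(\Gamma,M)$, the equality $d(s\gamma_i)=d(\gamma_is)$ gives
\[\rho(s)d(\gamma_i)=d(\gamma_i)+(\rho(\gamma_i)-1)d(s),\]
so $L$ is invariant under the diagonal action of $C$. We can therefore form the polycyclic group $P=(M^k/L)\rtimes C$. The images of $(u_1,\dots,u_k)$ and $(v_1,\dots,v_k)$ in $P$ are conjugate in $\widehat P$. Polycyclic groups are conjugacy separable \cite{Rem,For}, so these images are conjugate in $P$. In other words, there are $j\in\Z$ and $d\in Z^1(\Gamma,M)$ such that $v_i=\rho(z)^j(u_i+d(\gamma_i))$ for all $i$. Thus $y_i=t^j\sigma_d(x_i)t^{-j}$ for all $i$, which completes the proof.
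\end{proof}

\end{document}
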